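\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Energy dependence of scale-free unique continuation]
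{The exact energy dependence of scale-free unique continuation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small a function in a spectral subspace of a Schr\"odinger operator can be on a periodic array of balls of radius $\delta$. The potential is real and bounded, and the energy interval $[E-w,E]$ has fixed width. In the plane we determine the best constant on the exponential scale. In the limit of high energy and then of a large bound on the potential, it equals $\exp(-(2I(\delta)+o(1))\sqrt E)$ with an explicit function $I$. The lower bound is scale-free, and the rate is attained by exact eigenfunctions. In the same limit, the maximal vanishing order of an eigenfunction on $\RR^2/\ZZ^2$ is $(\frac12+o(1))\sqrt E$. The examples exist in all dimensions $d\geq2$. They show that the factor $\delta^{C\sqrt E}$ in the estimate of Naki\'c, T\"aufer, Tautenhahn and Veseli\'c is needed even for single eigenfunctions. A single bounded potential on $\RR^d$ produces exponential smallness at all high energies. Hence the scale-free, energy-independent bound asked for by Egidi and Veseli\'c fails at an exponential rate, and Wegner constants can grow like $e^{c\sqrt E}$.
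\end{abstract}

\maketitle

\section{Motivation and history}\label{sec:intro}

Let $H=-\Delta+V$ be a Schr\"odinger operator with a bounded real potential on $\Omega$, where $\Omega$ is $\RR^d$, a box or a torus. A unique continuation estimate bounds the norm of a function in a spectral subspace of $H$ by its norm on an observability set $S\subset\Omega$. It is called \emph{scale-free} if the constant does not depend on the size of $\Omega$. This is the form required in the theory of random Schr\"odinger operators \cite{RMV,Klein}. Our subject is the behaviour of the constant at high energy. We work with the simplest equidistributed observability set.

\begin{definition}
For $\delta>0$ let $S_\delta:=\bigcup_{j\in\ZZ^d}B(j,\delta)$. We use the same symbol for the part of this set in a box, and for its image in a torus with integer sidelengths.
\end{definition}

We write $\|f\|_A$ for the norm in $L^2(A)$ and $\|f\|$ for the norm in $L^2(\Omega)$. The letters $C$ and $c$ denote positive constants which may change from line to line and never depend on the energy or on the size of $\Omega$.

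The following is a special case of the results in \cite{NTTV1,NTTV2}.

\begin{theorem}[Naki\'c, T\"aufer, Tautenhahn, Veseli\'c]\label{thm:NTTV}
There is $N=N(d)$ such that for all $\delta\in(0,1/2)$, all real $V\in L^\infty(\RR^d)$, all $E\geq0$ and all $f\in\Ran\chi_{(-\infty,E]}(H)$,
\begin{equation}\label{eq:NTTV}
\|f\|_{S_\delta}^2\geq\delta^{N(1+\|V\|_\infty^{2/3}+\sqrt E)}\|f\|^2 .
\end{equation}
The same bound holds on the cubes $(-L/2,L/2)^d$, $L\in\NN$, with Dirichlet, Neumann or periodic boundary conditions.
\end{theorem}

For the full interval $(-\infty,E]$ the term $\sqrt E$ is necessary already when $V=0$, see \cite{JL,EV}. On the other hand, the constant in Kovrijkine's version \cite{Kov} of the Logvinenko--Sereda theorem sees only the size of the Fourier support, not its position. Egidi and Veseli\'c proved the analogue on the torus and were led to the following problem, see \cite[Question 1.7]{EV} and item (b) after it.

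\begin{question}[Egidi, Veseli\'c]\label{question}
Fix $\delta$, a bounded potential $V$ on $\RR^d$ and a width $w>0$. Let $H_L$ be the operator on $[0,2\pi L_1]\times\dots\times[0,2\pi L_d]$ with periodic boundary conditions. Does
\begin{equation}\label{eq:question}
\|f\|_{S_\delta}^2\geq C\|f\|^2\qquad\text{for all }f\in\Ran\chi_{[E-w,E]}(H_L)
\end{equation}
hold with $C>0$ independent of $E$? How does $C$ depend on the parameters, and can it be chosen independently of $L\in\NN^d$?
\end{question}

Several results point towards a positive answer.
\begin{enumerate}[(a)]
\item On a fixed torus the Schr\"odinger equation is observable from every non-empty open set. This is known for $V=0$, for Riemann integrable $V$, and for rougher potentials in low dimensions \cite{Jaffard,BZ12,AM,BBZ,Bourgain,BurqZhu}. As shown in \cite{EV}, it yields \eqref{eq:question} for fixed $L$ and small $w$. Explicit constants for $V=0$ are given in \cite{LBY}.
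\item Periodic open sets observe the free equation on $\RR^d$ \cite{Taeufer23}, see also \cite{GK}. In the plane a periodic potential can be added, with a constant that is uniform on compact subsets of $L^\infty$ \cite{LBM}.
\item For $V=0$ the vanishing order of toral eigenfunctions is unbounded \cite{Taeufer17,GMZ}. In two dimensions it is nevertheless $O(E^\epsilon)$, since it is smaller than the number of lattice points on a circle. This is far below the general bound $C\sqrt E$ of Donnelly and Fefferman \cite{DF}.
\end{enumerate}

For general bounded potentials these results leave the whole range between a constant and $e^{-C\sqrt E}$ open. We show that the truth lies at the lower end of this range in every dimension $d\geq2$, and in the plane we compute the exponent.

Section~\ref{sec:results} contains the three main theorems and Section~\ref{sec:discussion} their consequences. Section~\ref{sec:tools} provides four lemmas, from which the theorems are derived in Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}.

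\section{Results on the mass of eigenfunctions and of short energy intervals}\label{sec:results}

For $0<r\leq\rho$ we set
\begin{equation}\label{eq:I}
I_\rho(r):=\int_r^\rho\sqrt{\rho^2-s^2}\,\frac{\mathrm ds}{s}
=\rho\arcosh\frac\rho r-\sqrt{\rho^2-r^2},
\qquad I:=I_{1/2}.
\end{equation}
This is the Agmon distance through the centrifugal barrier, from the turning point to radius $r$, for a particle of unit speed and angular momentum $\rho$. It satisfies
\begin{equation}\label{eq:I-bounds}
\rho\log\frac{\rho}{er}\leq I_\rho(r)\leq\rho\log\frac{2\rho}{r}.
\end{equation}
The vanishing order $\ord_xu$ is the supremum of all $\nu$ with $\|u\|_{B(x,s)}=O(s^{\nu+d/2})$ as $s\to0$.

Our first result provides exact eigenfunctions with exponentially small mass on $S_\delta$.

\begin{theorem}\label{thm:1}
Let $d\geq2$ and $\rho\in(0,1/2)$. There are $M,C,\lambda_0>0$, depending only on $d$ and $\rho$, with the following property. Let $\lambda\geq\lambda_0$ and let either
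\begin{enumerate}[\upshape(I)]
\item $\Omega=\RR^d/\ZZ^d$ and $\lambda\in2\pi\NN$, or
\item $\Omega=\RR^d$.
\end{enumerate}
Then there are a real $V\in C^\infty(\Omega)$ with $\|V\|_\infty\leq M$ and a real $u\in H^2(\Omega)\setminus\{0\}$ such that $(-\Delta+V)u=\lambda^2u$ and
\begin{equation}\label{eq:upper}
\|u\|_{S_\delta}\leq C\lambda\,e^{-\lambda I_\rho(\delta)}\|u\|
\qquad\text{for all }\delta\in(0,\rho].
\end{equation}
Moreover, $\ord_ju\geq\rho\lambda$ at every lattice point $j$.
\end{theorem}

The bound $M$ does not depend on the energy. The second result shows that in the plane no bounded potential can do better. We call $\Omega$ \emph{admissible} if $\Omega=\RR^2$ or $\Omega=\RR^2/(L_1\ZZ\times L_2\ZZ)$ with $L_1,L_2\in\NN$.

\begin{theorem}\label{thm:2}
Let $\delta\in(0,1/2)$ and $\epsilon,M,w>0$. There is $E_0=E_0(\delta,\epsilon,M,w)$ such that the following holds for all admissible $\Omega$, all real measurable $V$ with $\|V\|_\infty\leq M$ and all $E\geq E_0$.
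\begin{enumerate}[\upshape(I)]
\item Every $f\in\Ran\chi_{[E-w,E]}(H)$ satisfies
\begin{equation}\label{eq:lower}
\|f\|_{S_\delta}\geq e^{-(I(\delta)+\epsilon)\sqrt E}\|f\|.
\end{equation}
\item If $\Omega=\RR^2/\ZZ^2$, then every eigenfunction with eigenvalue $E$ has vanishing order at most $(\frac12+\epsilon)\sqrt E$ at every point.
\end{enumerate}
\end{theorem}

Since $I_\rho(\delta)\to I(\delta)$ as $\rho\to1/2$, the two theorems match.

\begin{corollary}\label{cor:rate}
Let $C_{\mathrm{opt}}(\delta,M,w,E)$ be the infimum of $\|f\|_{S_\delta}^2/\|f\|^2$ over all admissible $\Omega$, all real $V$ with $\|V\|_\infty\leq M$ and all non-zero $f\in\Ran\chi_{[E-w,E]}(H)$. For all $\delta\in(0,1/2)$ and $w>0$,
\[
\lim_{M\to\infty}\liminf_{E\to\infty}\frac{-\log C_{\mathrm{opt}}}{\sqrt E}
=\lim_{M\to\infty}\limsup_{E\to\infty}\frac{-\log C_{\mathrm{opt}}}{\sqrt E}
=\arcosh\frac1{2\delta}-\sqrt{1-4\delta^2}.
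\]
\end{corollary}

In Theorem~\ref{thm:1} the potential changes with the energy. On $\RR^d$ one potential can serve all energies.

\begin{theorem}\label{thm:3}
Let $d\geq2$, $\delta\in(0,1/2)$ and $0<\alpha<I(\delta)$. There are a bounded real $V\in C^\infty(\RR^d)$ and $C,E_0>0$ such that for every $E\geq E_0$ there is $f_E\in C_c^\infty((0,\infty)^d)$, supported in a ball of radius $CE$, with $\|f_E\|=1$ and
\begin{equation}\label{eq:quasimode}
\|(H-E)f_E\|+\|f_E\|_{S_\delta}\leq e^{-\alpha\sqrt E}.
\end{equation}
\end{theorem}

\section{Optimality of known estimates and discussion of the results}\label{sec:discussion}

We first return to Theorem~\ref{thm:NTTV} and Question~\ref{question}. We then give applications to random operators and to damped waves, and say what remains open.

\begin{remark}
By \eqref{eq:I-bounds}, the eigenfunctions of Theorem~\ref{thm:1} satisfy
\[
\|u\|_{S_\delta}^2\leq CE\,(e\delta/\rho)^{2\rho\sqrt E}\|u\|^2,\qquad E=\lambda^2 .
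\]
So for $d\geq2$ the joint dependence on $\delta$ and $E$ in \eqref{eq:NTTV} is optimal up to the value of $N$. This remains so if one considers only single eigenfunctions on the unit torus and potentials in a fixed, sufficiently large ball of $L^\infty$. In particular, the observability constants in \cite{AM,BBZ,LBM} cannot be bounded in terms of $\|V\|_\infty$.
\end{remark}

\begin{remark}
Let $V$ be as in Theorem~\ref{thm:3} and let $w>0$. If all $L_i$ are large enough, then $f_E$ lies in the domain of $H_L$. Put $g=\chi_{[E-w/2,E+w/2]}(H_L)f_E$. The spectral theorem gives $\|f_E-g\|\leq2w^{-1}e^{-\alpha\sqrt E}$. For large $E$ it follows that $\|g\|\geq1/2$ and
\[
\|g\|_{S_\delta}\leq2(1+2/w)\,e^{-\alpha\sqrt E}\|g\|.
\]
Thus the constant in \eqref{eq:question} cannot be chosen independently of both $E$ and $L$, for any $d\geq2$, $\delta<1/2$ and $w>0$. A scale-free constant must decay exponentially in $\sqrt E$.
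\end{remark}

\begin{example}[Wegner estimates]
Take $V$ from Theorem~\ref{thm:3} as the background potential of an alloy-type model $H_\omega=-\Delta+V+W_\omega$ with $|W_\omega|\leq K\chi_{S_\delta}$. Let $\Lambda$ be a cube of side $CE$ containing $\supp f_E$ in its interior. By \eqref{eq:quasimode}, the Dirichlet restriction $H_{\omega,\Lambda}$ has an eigenvalue within $(1+K)e^{-\alpha\sqrt E}$ of $E$, for \emph{every} $\omega$. Hence a Wegner estimate
\[
\mathbb E\operatorname{Tr}\chi_{[E-\epsilon,E+\epsilon]}(H_{\omega,\Lambda})\leq C_W(E)\,\epsilon\,|\Lambda|,
\qquad0<\epsilon\leq1,
\]
on these cubes forces $C_W(E)\geq cE^{-d}e^{\alpha\sqrt E}$. Wegner estimates for arbitrary bounded background potentials were derived from unique continuation in \cite{RMV,Klein}, with constants growing rapidly in $E$. We see that growth of order $e^{c\sqrt E}$ cannot be avoided by any method.
\end{example}

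\begin{example}[Damped Klein--Gordon equation]
For constant mass and periodic damping that is positive on an open set, the energy of solutions with data in $H^2\times H^1$ decays polynomially \cite{Wunsch}. Now let $V$ be as in Theorem~\ref{thm:3}, let $M=\|V\|_\infty$, and consider
\[
\partial_t^2v+\gamma\,\partial_tv-\Delta v+(V+M+1)v=0,\qquad0\leq\gamma\leq K\chi_{S_\delta}.
\]
Put $\mu^2=E+M+1$. The data $(f_E,i\mu f_E)$ have norm $O(\mu^2)$ in $H^2\times H^1$. By Duhamel's formula, the solution differs from $e^{i\mu t}f_E$ by $O(t\mu e^{-\alpha\sqrt E})$ in the energy norm. So at time $t=e^{\alpha\sqrt E/2}$ its energy norm is at least $\mu/2$. The decay rate is therefore no better than $1/\log t$, the rate that appears in \cite{BJ}.
\end{example}

\begin{remark}
Three limitations should be noted. For $d\geq3$, Theorems~\ref{thm:NTTV} and~\ref{thm:1} determine the order of the exponent, but we do not determine its constant. Our results say nothing against \eqref{eq:question} for one fixed potential on one fixed torus. Finally, we do not decide whether an energy-independent scale-free estimate holds for $V=0$ and arbitrary thick sets.
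\end{remark}

\section{Analytic tools}\label{sec:tools}

The first two lemmas are used for Theorem~\ref{thm:1}, the last two for Theorem~\ref{thm:2}.

Bessel functions of high order are the classical examples of Helmholtz solutions that are exponentially small on a disc, see for instance \cite{BM}. We superpose them to form straight beams passing on both sides of the disc.

\begin{lemma}\label{lem:beam}
Let $\rho\in(0,1)$ and let $a_0\in C_c^\infty(\RR)$ be supported in $\{\rho<|t|<1\}$, with $|a_0|\leq1$. For $\lambda\geq1$ and $x=(r\cos\omega,r\sin\omega)$ put
\[
\mathcal B(x)=\sum_{n\in\ZZ}a_0(n/\lambda)J_n(\lambda r)e^{in\omega}.
\]
Then $(\Delta+\lambda^2)\mathcal B=0$ on $\RR^2$, and
\begin{align}
|\mathcal B(x)|&\leq2\lambda\,e^{-\lambda I_\rho(|x|)}&&\text{for }0<|x|\leq\rho,\label{eq:beam-small}\\
\bigl\|e^{-i\lambda x_2}\mathcal B(x)-a_0(x_1)\bigr\|_{C^k([-1,1]^2)}&\leq C(k,a_0)/\lambda&&\text{for all }k.\label{eq:beam-shape}
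\end{align}
\end{lemma}

\begin{proof}
The sum has at most $2\lambda$ terms, and each solves the Helmholtz equation. Shifting the contour in $J_n(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{iz\sin\theta-in\theta}\dd\theta$ gives $|J_n(z)|\leq e^{z\sinh s-|n|s}$ for $z,s\geq0$. With $|n|\geq\rho\lambda$ and $\cosh s=\rho/r$ we obtain \eqref{eq:beam-small}.

Next we use
\[
J_n(\lambda r)e^{in\omega}=\frac1{2\pi}\int_{-\pi}^\pi e^{i\lambda(x_2\cos\theta-x_1\sin\theta)}e^{in\theta}\dd\theta .
\]
Let $\check a_0(\tau)=\int a_0(t)e^{it\tau}\dd t$. By Poisson summation,
$\sum_na_0(n/\lambda)e^{in\theta}=\lambda\sum_l\check a_0(\lambda(\theta+2\pi l))$. Hence
\begin{equation}\label{eq:beam-integral}
\mathcal B(x)=\frac1{2\pi}\int_\RR\check a_0(\tau)\,e^{i\lambda(x_2\cos(\tau/\lambda)-x_1\sin(\tau/\lambda))}\dd\tau .
\end{equation}
The phase equals $\lambda x_2-x_1\tau+x\cdot q(\tau)$, where $q(\tau)\in\RR^2$ and $|q(\tau)|\leq\tau^2/\lambda$. By Fourier inversion,
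\[
e^{-i\lambda x_2}\mathcal B(x)-a_0(x_1)=\frac1{2\pi}\int_\RR\check a_0(\tau)\,e^{-ix_1\tau}\bigl(e^{ix\cdot q(\tau)}-1\bigr)\dd\tau .
\]
On $[-1,1]^2$ the $x$-derivatives of order at most $k$ of $e^{-ix_1\tau}(e^{ix\cdot q(\tau)}-1)$ are bounded by $C_k(1+|\tau|)^{2k+2}/\lambda$. As $\check a_0$ is a Schwartz function, \eqref{eq:beam-shape} follows.
\end{proof}

The idea of gluing solutions and dividing the error by the glued function goes back to Pli\'s \cite{Plis} and Meshkov \cite{Meshkov}. We need a real potential, so we work with a real function and have to divide across its nodal set. The next lemma does this. It allows degenerate zeros near the points of a discrete set.

\begin{lemma}\label{lem:absorb}
Let $Z=\pi\ZZ^2$. For every $A\geq1$ there are $\epsilon_0,C>0$ with the following property. Let $v\in C^\infty(\RR^2)$ be real, let $g=(\Delta+1)v$ and let $0<\epsilon\leq\epsilon_0$. Assume that for each $y_0\in\supp g$ there is $\kappa=\kappa(y_0)>0$ with
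\begin{gather}
\|v\|_{C^3(B(y_0,5))}\leq A\kappa,\qquad\|g\|_{C^4(B(y_0,5))}\leq\epsilon\kappa,\label{eq:absorb-1}\\
|v|+|\nabla v|\geq\kappa/A\quad\text{on }B(y_0,5)\setminus\bigl(Z+B(0,1/4)\bigr).\label{eq:absorb-2}
\end{gather}
Then there are real $v_*,W\in C^\infty(\RR^2)$ with
\[
(\Delta+1)v_*=Wv_*,\qquad\|W\|_\infty\leq C\epsilon .
\]
We have $v_*=v$ at distance greater than $2$ from $\supp g$, and $\|v_*-v\|_{C^1(B(y_0,3))}\leq C\epsilon\kappa(y_0)$ for $y_0\in\supp g$. Every period of $v$ that lies in $Z$ is a period of $v_*$ and of $W$.
\end{lemma}

\begin{proof}
We first remove the error near $Z$. Fix a real $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $B(0,1/2)$, and put $\zeta_z=\zeta(\cdot-z)$. The function $Y(y)=\frac14Y_0(|y|)$ is a real, locally integrable fundamental solution of $\Delta+1$. Define
\[
v_1=v-\sum_{z\in Z}\zeta_z\cdot\bigl(Y*(\zeta_zg)\bigr),\qquad g_1=(\Delta+1)v_1 .
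\]
The summands have disjoint supports, and the $C^4$-norm of each is at most $C\|g\|_{C^4(B(z,1))}$. So $g_1$ vanishes on $Z+B(0,1/2)$ and at distance greater than $2$ from $\supp g$. On each ball $B(y_0,3)$ with $y_0\in\supp g$ we have
\[
\|v_1-v\|_{C^4}+\|g_1\|_{C^2}\leq C\epsilon\kappa .
\]
For small $\epsilon_0$ it follows that $|v_1|+|\nabla v_1|\geq\kappa/(2A)$ on $B(y_0,3)\setminus(Z+B(0,1/4))$. These sets cover a neighbourhood of $\supp g_1$. Hence
\[
h:=\frac{g_1}{2(v_1^2+|\nabla v_1|^2)},
\]
extended by zero outside $\supp g_1$, is smooth, and $\|h\|_{C^2(B(y_0,3))}\leq C\epsilon/\kappa$.

Now put $v_*=v_1-hv_1^2=v_1(1-hv_1)$. Since $g_1-2h|\nabla v_1|^2=2hv_1^2$, we obtain
\[
(\Delta+1)v_*=v_1\bigl(hv_1-2h\Delta v_1-4\nabla h\cdot\nabla v_1-v_1\Delta h\bigr).
\]
The bracket is bounded by $C\epsilon$, and $|hv_1|\leq C\epsilon\leq1/2$. We define $W$ as the bracket divided by $1-hv_1$. The remaining assertions follow from the formulas for $v_1$ and $v_*$.
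\end{proof}

The third lemma is a Carleman estimate whose weight is almost the Agmon distance \eqref{eq:I}. The proof is the usual commutator computation in the variable $\log|x|$. We allow a matrix term which is too large to be absorbed as a potential, provided that it is nearly hyponormal. This will let us pass from eigenfunctions to energy intervals without loss in the exponent.

\begin{lemma}\label{lem:carleman}
Let $\beta>1$, $0<R<\rho\leq1$ and $\Phi=\beta I_\rho$. There are $c_0,C,\lambda_0>0$, depending only on $\beta,R,\rho$, such that the following holds for all $\lambda\geq\lambda_0$ and $n\in\NN$. If $T\in\CC^{n\times n}$ satisfies
\begin{equation}\label{eq:T}
\|T\|\leq c_0\lambda^2,\qquad T^*T-TT^*\geq-c_0\lambda^3,
\end{equation}
then every $F\in H^2(\RR^2;\CC^n)$ with compact support in $\{0<|x|\leq R\}$ satisfies
\begin{equation}\label{eq:carleman}
\lambda^{3/2}\bigl\|e^{\lambda\Phi(|x|)}F\bigr\|_{\RR^2}\leq C\bigl\||x|\,e^{\lambda\Phi(|x|)}(\Delta+\lambda^2+T)F\bigr\|_{\RR^2}.
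\end{equation}
\end{lemma}

\begin{proof}
By density we may assume that $F$ is smooth. We use polar coordinates $(r,\omega)$, the variable $t=\log r$ and the measure $\mathrm dt\dd\omega$. A prime denotes $\partial_t$. Let
\[
\psi=-\Phi'=\beta\sqrt{\rho^2-r^2},\qquad v=e^{\lambda\Phi}F,
\]
and write $T=T_1+iT_2$ with Hermitian $T_1,T_2$. Then $r^2e^{\lambda\Phi}(\Delta+\lambda^2+T)F=(P+Q)v$, where
\[
P=\partial_t^2+\partial_\omega^2+\lambda^2(\psi^2+r^2)+r^2T_1,\qquad
Q=\lambda(2\psi\partial_t+\psi')+ir^2T_2 .
\]
Here $P$ is symmetric and $Q$ is antisymmetric, so $\int|(P+Q)v|^2\geq\langle[P,Q]v,v\rangle$. Note that $(\psi^2+r^2)'=-2(\beta^2-1)r^2$. The commutator is the sum of the four terms
\begin{align*}
[\partial_t^2,\lambda(2\psi\partial_t+\psi')]&=\lambda(4\partial_t\psi'\partial_t+\psi'''),\\
[\lambda^2(\psi^2+r^2)+r^2T_1,\lambda(2\psi\partial_t+\psi')]&=4\lambda\psi r^2\bigl((\beta^2-1)\lambda^2-T_1\bigr),\\
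[\partial_t^2,ir^2T_2]&=4ir^2T_2(\partial_t+1),\\
[r^2T_1,ir^2T_2]&=\tfrac12r^4(T^*T-TT^*).
\end{align*}
For $0<r\leq R$ we have $c\leq\psi\leq C$, $-\psi'\geq cr^2$ and $|\psi'''|\leq Cr^2$. Hence \eqref{eq:T} gives
\begin{multline*}
\langle[P,Q]v,v\rangle\geq c\int r^2\bigl(\lambda|v'|^2+\lambda^3|v|^2\bigr)\\
-C\int r^2\bigl(c_0\lambda^2|v'||v|+(c_0\lambda^3+\lambda)|v|^2\bigr),
\end{multline*}
with $c,C$ independent of $c_0$. For small $c_0$ and large $\lambda$ the right hand side is at least $\frac c2\lambda^3\int r^2|v|^2$. Since $\mathrm dx=r^2\dd t\dd\omega$, this is \eqref{eq:carleman}.
\end{proof}

We will also use the Caccioppoli inequality. If $U\Subset U'$ are fixed bounded open sets and $\lambda\geq1$, then
\begin{equation}\label{eq:cacc}
\|\nabla g\|_U\leq C\bigl(\lambda\|g\|_{U'}+\lambda^{-1}\|(\Delta+\lambda^2)g\|_{U'}\bigr).
\end{equation}
The last lemma explains the value $\rho=1/2$ in \eqref{eq:I}. Discs of larger radius overlap and block every straight line.

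\begin{lemma}\label{lem:control}
Let $R>1/2$. There is $C=C(R)$ such that for all admissible $\Omega$, all $\lambda\geq1$ and all $g\in H^2(\Omega)$,
\[
\|g\|\leq C\bigl(\|g\|_{S_R}+\lambda^{-1}\|(\Delta+\lambda^2)g\|\bigr).
\]
\end{lemma}

\begin{proof}
Let $v\in H^2(\RR^2)$ be supported in $[0,1]^2$ and put $p=(\Delta+\lambda^2)v$. In two dimensions Rellich's identity reads $\re\langle p,x\cdot\nabla v\rangle=-\lambda^2\|v\|^2$. Moreover, $\|\nabla v\|^2\leq\lambda^2\|v\|^2+\|p\|\|v\|$. If $\|p\|\leq\lambda^2\|v\|$, these two facts give
\begin{equation}\label{eq:rellich}
\lambda\|v\|\leq2\|p\|.
\end{equation}
Otherwise \eqref{eq:rellich} is trivial.

The set $S_R$ contains the $\eta$-neighbourhood of the lines $\{x_1\in\ZZ\}\cup\{x_2\in\ZZ\}$ for some $\eta\in(0,1/4)$. Choose $\vartheta\in C_c^\infty((0,1)^2)$ equal to one on $[\eta/2,1-\eta/2]^2$. We apply \eqref{eq:rellich} to $\vartheta(\cdot-j)g$ and estimate the commutator by \eqref{eq:cacc} inside $S_R$. Summing the squares over the unit cells of $\Omega$ gives the claim.
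\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

The eigenfunction will be close to a sum of standing waves that run along the edges of the cells $j+[-1/2,1/2]^2$. In each cell Lemma~\ref{lem:beam} provides an exact Helmholtz solution which approximates these waves up to $O(1/\lambda)$ and is exponentially small near the centre. Gluing the solutions along the edges produces an error of size $O(1)$. The waves have size one there, so Lemma~\ref{lem:absorb} turns the error into a bounded potential.

We first treat $d=2$. All constants may depend on $\rho$, and $\lambda$ is assumed to be large.

Let $\eta=1/2-\rho$. Fix $\varphi\in C_c^\infty((-\eta,\eta))$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $[-\eta/2,\eta/2]$. Put
\[
a_0(t)=\varphi(t-\tfrac12)+\varphi(t+\tfrac12),\qquad
a(t)=\sum_{l\in\ZZ}\varphi(t-l-\tfrac12).
\]
Then $a$ is $1$-periodic, $0\leq a\leq1$, and $a=a_0$ on $[-1,1]$. The model function is
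\[
u_0(x)=a(x_1)\cos\lambda x_2+a(x_2)\cos\lambda x_1 .
\]
Let $\mathcal B$ be the function of Lemma~\ref{lem:beam} for this $a_0$. For $j\in\ZZ^2$ define
\[
U_j(x)=\re\bigl(e^{i\lambda j_2}\mathcal B(x_1-j_1,x_2-j_2)+e^{i\lambda j_1}\mathcal B(x_2-j_2,x_1-j_1)\bigr).
\]
Then $(\Delta+\lambda^2)U_j=0$, and for every multi-index $\sigma$,
\begin{align}
|U_j(x)|&\leq4\lambda e^{-\lambda I_\rho(|x-j|)}&&\text{on }B(j,\rho),\label{eq:Uj-small}\\
|\partial^\sigma(U_j-u_0)|&\leq C_\sigma\lambda^{|\sigma|-1}&&\text{on }j+[-1,1]^2.\label{eq:Uj-shape}
\end{align}

We now glue these functions. Let $\Gamma_s$ be the closed $s$-neighbourhood of the grid $\{x_1\in\ZZ+\frac12\}\cup\{x_2\in\ZZ+\frac12\}$. Choose a non-negative $\vartheta\in C_c^\infty((-\frac12-\frac\eta4,\frac12+\frac\eta4))$ whose integer translates sum to one, and put $\vartheta_j(x)=\vartheta(x_1-j_1)\vartheta(x_2-j_2)$. Then $\sum_j\vartheta_j=1$ and $\supp\nabla\vartheta_j\subset\Gamma_{\eta/4}$. Set $\kappa_j=1$ in case (I) and $\kappa_j=e^{-|j|/\lambda}$ in case (II), and let
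\[
\tilde u=\sum_{j\in\ZZ^2}\kappa_j\vartheta_jU_j .
\]

Fix $k\in\ZZ^2$. On $k+[-1,1]^2$ only indices with $|j-k|_\infty\leq1$ contribute, and for these $\kappa_j/\kappa_k=1+O(1/\lambda)$. Put $D_j=(\kappa_j/\kappa_k)U_j-u_0$. By \eqref{eq:Uj-shape} we have $|\partial^\sigma D_j|\leq C_\sigma\lambda^{|\sigma|-1}$ on $\supp\vartheta_j$. Since $\sum_j[\Delta,\vartheta_j]u_0=0$,
\[
\kappa_k^{-1}\tilde u-u_0=\sum_j\vartheta_jD_j,\qquad
\kappa_k^{-1}(\Delta+\lambda^2)\tilde u=\sum_j[\Delta,\vartheta_j]D_j .
\]
Hence $(\Delta+\lambda^2)\tilde u$ is supported in $\Gamma_{\eta/4}$, and on $k+[-1,1]^2$ we have
\begin{equation}\label{eq:glued}
|\partial^\sigma(\tilde u-\kappa_ku_0)|\leq C_\sigma\kappa_k\lambda^{|\sigma|-1},\qquad
|\partial^\sigma(\Delta+\lambda^2)\tilde u|\leq C_\sigma\kappa_k\lambda^{|\sigma|}.
\end{equation}

Next we verify the hypotheses of Lemma~\ref{lem:absorb} for $v(y)=\tilde u(y/\lambda)$. Let $y_0\in\supp(\Delta+1)v$, so that $x_0=y_0/\lambda\in\Gamma_{\eta/4}$. Let $k$ be a lattice point nearest to $x_0$ and put $\kappa(y_0)=\kappa_k$. By \eqref{eq:glued}, condition \eqref{eq:absorb-1} holds with $\epsilon=C\lambda^{-2}$. Moreover,
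\[
\kappa_k^{-1}v(y)=p\cos y_2+q\cos y_1+O(1/\lambda)\quad\text{in }C^1(B(y_0,5)),
\]
where $p$ and $q$ are the values of $a$ at the two coordinates of $x_0$. Thus $p,q\in[0,1]$ and $\max\{p,q\}=1$.

Suppose that $q=1$ and that $p\cos y_2+\cos y_1$ vanishes at $y$ together with its gradient. Then $\sin y_1=0$, hence $|p\cos y_2|=1$, and so $y\in\pi\ZZ^2$. The case $p=1$ is symmetric. By periodicity in $y$ and compactness of the set of pairs $(p,q)$, condition \eqref{eq:absorb-2} holds with a constant $A$ independent of $\lambda$ and $y_0$.

Let $v_*$ and $W$ be given by Lemma~\ref{lem:absorb}, and set
\[
u(x)=v_*(\lambda x),\qquad V(x)=\lambda^2W(\lambda x).
\]
Then $(-\Delta+V)u=\lambda^2u$ and $\|V\|_\infty\leq C\lambda^2\epsilon\leq M$. In case (I) we have $U_j=U_{(0,0)}(\cdot-j)$ and $\lambda\ZZ^2\subset\pi\ZZ^2$, so $u$ and $V$ are $\ZZ^2$-periodic.

It remains to compare the norms. On the cell $k+[-1/2,1/2]^2$, estimate \eqref{eq:glued} and Lemma~\ref{lem:absorb} give
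\begin{equation}\label{eq:u-size}
|u-\kappa_ku_0|\leq C\kappa_k/\lambda,\qquad|u|+\lambda^{-1}|\nabla u|\leq C\kappa_k .
\end{equation}
Each cell contains a rectangle of fixed size on which $u_0=\cos\lambda x_2$. So the $L^2$-norm of $u$ on the cell lies between $c\kappa_k$ and $C\kappa_k$. In particular $0\neq u\in L^2(\Omega)$, and the equation gives $u\in H^2(\Omega)$.

Outside $\Gamma_{\eta/2}$ we have $u=\tilde u$. Hence $u=\kappa_kU_k$ on $k+[-\rho,\rho]^2$, and \eqref{eq:Uj-small} yields
\[
\|u\|_{B(k,\delta)}\leq C\lambda e^{-\lambda I_\rho(\delta)}\kappa_k .
\]
Summing the squares over the cells of $\Omega$ proves \eqref{eq:upper}. The statement on the vanishing order follows from \eqref{eq:Uj-small} and \eqref{eq:I-bounds}.

Finally, let $d\geq3$. In case (I) we take $u$ and $V$ independent of $x_3,\dots,x_d$. In case (II) we multiply $u$ by $\prod_{l=3}^d(\cosh x_l)^{-1}$ and add $\sum_{l=3}^d(1-2\cosh^{-2}x_l)$ to $V$. This does not change the eigenvalue. The set $S_\delta\subset\RR^d$ is contained in the product of its planar version with $\RR^{d-2}$, so \eqref{eq:upper} persists. \qed

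\begin{remark}\label{rmk:squares}
Exponential smallness can also be achieved on sets of density arbitrarily close to one. Insert the factor $e^{-\tau^2/(2\lambda)}$ in \eqref{eq:beam-integral}. It differs from one by at most $\tau^2/\lambda$, so \eqref{eq:beam-shape} and the gluing are unaffected. In the contribution of $\varphi(t\mp\frac12)$, shift $\tau$ to $\lambda(\theta\pm is)$ with $\theta\in\RR$ and $s>0$. For $|x_2|\leq1$ the integrand is then bounded by
\[
C\exp\Bigl(\lambda\bigl(-\rho s+\tfrac12s^2-\tfrac12\theta^2+(|x_1|+|\theta|)\sinh s\bigr)\Bigr).
\]
If $\rho'<\rho$ and $s$ is small, the integral is $O(e^{-c\lambda})$ for $|x_1|\leq\rho'$. The resulting eigenfunction satisfies $\|u\|_S\leq Ce^{-c\lambda}\|u\|$ for $S=\ZZ^d+[-\rho',\rho']^d$. Here $\rho'$ can be any number below $1/2$.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

A function in $\Ran\chi_{[E-w,E]}(H)$ does not solve an eigenvalue equation. The usual remedy is to add a space variable \cite{JL,NTTV1}. In order to keep the exact exponent, we instead collect the functions $(H-E)^kf$, after a mild filtering, into a vector that solves a system of the type in Lemma~\ref{lem:carleman}. The components are weighted as in a coherent state. These weights play a role similar to that of the Gaussian multiplier in \cite{Tataru}.

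Let $\lambda=\sqrt E$. Choose $\beta>1$ and radii
\[
0<\delta_1<\delta_2<\delta_3<\delta<\tfrac12<R_1<R_2<R_3<\rho<1
\]
such that $\beta I_\rho(\delta_1)<I(\delta)+\epsilon/2$ and $\beta\rho<\frac12+\epsilon$. Put $\Phi=\beta I_\rho$, which is positive and strictly decreasing on $(0,\rho)$. All constants and all $o(\cdot)$ terms below depend only on $\delta,\epsilon,M,w$. Functions on a torus are identified with their periodic extensions.

\smallskip
\emph{Step 1: a three balls inequality.} Let $T$ satisfy \eqref{eq:T} for $R=R_3$, and let $G\in H^2(\Omega;\CC^n)$ solve
\begin{equation}\label{eq:system}
(\Delta+\lambda^2+T)G=VG+\mathcal E .
\end{equation}
We claim that for large $\lambda$, uniformly in $n$,
\begin{equation}\label{eq:three}
\|G\|_{S_{R_1}}\leq Ce^{\lambda\Phi(\delta_1)}\bigl(\|G\|_{S_{\delta_3}}+\|\mathcal E\|\bigr)+Ce^{-c\lambda}\|G\|.
\end{equation}

Fix a lattice point $j$ and write $B_r=B(j,r)$. Let $\zeta$ be a smooth radial cutoff around $j$, supported in $\{\delta_1\leq|x-j|\leq R_3\}$ and equal to one on $\{\delta_2\leq|x-j|\leq R_2\}$. We apply Lemma~\ref{lem:carleman} to $\zeta G$. The term $\zeta VG$ is absorbed by the left hand side. Since $|(\Delta+\lambda^2)G|\leq C\lambda^2|G|+|\mathcal E|$, we can estimate $[\Delta,\zeta]G$ by \eqref{eq:cacc}. This gives
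\[
e^{\lambda\Phi(R_1)}\|G\|_{B_{R_1}\setminus B_{\delta_2}}
\leq Ce^{\lambda\Phi(\delta_1)}\bigl(\|G\|_{B_{\delta_3}}+\|\mathcal E\|_{B_\rho}\bigr)+Ce^{\lambda\Phi(R_2)}\|G\|_{B_\rho}.
\]
We divide by $e^{\lambda\Phi(R_1)}$, add $\|G\|_{B_{\delta_2}}$ and sum the squares over the lattice points of $\Omega$. The discs have bounded overlap, so \eqref{eq:three} follows with $c=\Phi(R_1)-\Phi(R_2)$.

\smallskip
\emph{Step 2: local bounds for powers of $H-E$.} Let $f\in\Ran\chi_{[E-w,E]}(H)$. Put $m=\lceil\lambda/\sqrt{\log\lambda}\rceil$ and
\[
b_k(s)=(s^2-M-E)^k\Bigl(\frac{\sin(s/\lambda)}{s/\lambda}\Bigr)^{2m+2},\qquad
g_k=b_k\bigl(\sqrt{H+M}\bigr)f .
\]
Then $g_k=(H-E)^kg_0$. If $s\geq0$ and $s^2-M\in[E-w,E]$, then $s/\lambda=1+o(1)$. Hence, for large $\lambda$,
\begin{equation}\label{eq:gk-global}
\|f\|\leq4^{m+1}\|g_0\|,\qquad\|g_k\|\leq w^k\|g_0\|.
\end{equation}
For $k\leq m$ the function $b_k$ is even, entire of exponential type $\tau=(2m+2)/\lambda$, and satisfies
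\[
|b_k(s)|\leq(3\lambda^2)^k\min\{1,\lambda^2/s^2\}\qquad\text{for }s\in\RR .
\]
By the Paley--Wiener theorem, $b_k(\sqrt{H+M})$ is a superposition of the operators $\cos(t\sqrt{H+M})$ with $|t|\leq\tau$. By finite speed of propagation it enlarges supports by at most $\tau$, as in \cite{CGT}. For large $\lambda$ we have $\tau<\delta-\delta_3$, and therefore
\begin{equation}\label{eq:gk-local}
\|g_k\|_{S_{\delta_3}}\leq(3\lambda^2)^k\|f\|_{S_\delta}\qquad\text{for }0\leq k\leq m .
\end{equation}

\smallskip
\emph{Step 3: the system.} Let $K_k=(k\lambda^3/\log\lambda)^{1/2}$. Define $G=(G_0,\dots,G_m)$ by $G_0=g_0$ and $G_k=g_k/(K_1\cdots K_k)$. Let $T$ be the weighted shift on $\CC^{m+1}$ given by
\[
(Tz)_k=K_{k+1}z_{k+1}\quad(k<m),\qquad(Tz)_m=0 .
\]
Then $\|T\|=K_m=o(\lambda^2)$ and
\[
T^*T-TT^*=\diag\bigl(K_0^2-K_1^2,\dots,K_{m-1}^2-K_m^2,K_m^2\bigr)\geq-\lambda^3/\log\lambda .
\]
So \eqref{eq:T} holds for large $\lambda$. For $k<m$ we have $(H-E)G_k=K_{k+1}G_{k+1}$. Hence \eqref{eq:system} holds with
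\[
\mathcal E=\bigl(0,\dots,0,-g_{m+1}/(K_1\cdots K_m)\bigr).
\]
For large $\lambda$ we have $w/K_1\leq1/\lambda$, and \eqref{eq:gk-global} gives
\begin{equation}\label{eq:G-global}
\|G\|\leq2\|g_0\|,\qquad\|\mathcal E\|\leq w\lambda^{-m}\|g_0\|\leq we^{-\lambda\sqrt{\log\lambda}}\|g_0\|.
\end{equation}
Recall that $\sum_{k\leq m}X^k/k!\leq(eX/m)^m$ for $X\geq m$. Together with \eqref{eq:gk-local} and $m\log\log\lambda=o(\lambda)$, this yields
\begin{equation}\label{eq:G-local}
\|G\|_{S_{\delta_3}}^2\leq\sum_{k=0}^m\frac{(9\lambda\log\lambda)^k}{k!}\|f\|_{S_\delta}^2
\leq\bigl(9e(\log\lambda)^{3/2}\bigr)^m\|f\|_{S_\delta}^2=e^{o(\lambda)}\|f\|_{S_\delta}^2 .
\end{equation}

\smallskip
\emph{Step 4: proof of} (I). We have $\|(\Delta+\lambda^2)g_0\|\leq(M+w)\|g_0\|$. For large $\lambda$, Lemma~\ref{lem:control} therefore gives
\[
\|g_0\|\leq C\|g_0\|_{S_{R_1}}\leq C\|G\|_{S_{R_1}}.
\]
Inserting \eqref{eq:three}, \eqref{eq:G-global} and \eqref{eq:G-local}, we obtain
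\[
\|g_0\|\leq e^{\lambda\Phi(\delta_1)+o(\lambda)}\|f\|_{S_\delta}
+C\bigl(e^{\lambda\Phi(\delta_1)-\lambda\sqrt{\log\lambda}}+e^{-c\lambda}\bigr)\|g_0\|.
\]
The last term is absorbed for large $\lambda$. By \eqref{eq:gk-global} we have $\|f\|\leq e^{o(\lambda)}\|g_0\|$. Since $\Phi(\delta_1)<I(\delta)+\epsilon/2$, this proves \eqref{eq:lower}.

\smallskip
\emph{Step 5: proof of} (II). After a translation we may consider the point $0$. Suppose that $Hu=Eu$, $u\neq0$ and $\ord_0u>\beta\rho\lambda$. We repeat Step~1 with $G=u$, $T=0$ and $\mathcal E=0$, replacing the inner radii $\delta_1,\delta_2$ by $s,2s$, where $s<1/\lambda$. By \eqref{eq:I-bounds} and the Caccioppoli inequality at scale $s$, the inner cutoff contributes at most
\[
C(\lambda)\,s^{-\beta\rho\lambda-1}\|u\|_{B(0,3s)}
\]
to the right hand side of \eqref{eq:carleman}. For fixed $\lambda$ this tends to zero as $s\to0$. We are left with $\|u\|_{S_{R_1}}\leq Ce^{-c\lambda}\|u\|$. For large $\lambda$ this contradicts Lemma~\ref{lem:control}. Hence $\ord_0u\leq\beta\rho\lambda\leq(\frac12+\epsilon)\sqrt E$. \qed

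\section{Proof of Theorem \ref{thm:3}}\label{sec:proof3}

We cut off the eigenfunctions of Theorem~\ref{thm:1} and place them in disjoint regions of $\RR^d$.

Choose $\rho\in(\delta,1/2)$ with $\alpha':=I_\rho(\delta)>\alpha$. Let $V_\lambda$ and $u_\lambda$ be the functions constructed in Section~\ref{sec:proof1} in case (II). By \eqref{eq:u-size} and the remarks following it,
\[
|u_\lambda(x)|+\lambda^{-1}|\nabla u_\lambda(x)|\leq Ce^{-|x|/\lambda},\qquad
\|u_\lambda\|_{[-1/2,1/2]^d}\geq c .
\]
Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B(0,1)$. Put $R_\lambda=\alpha'\lambda^2$, and let $\phi_\lambda$ be the $L^2$-normalization of $\zeta(\cdot/R_\lambda)u_\lambda$. Where the cutoff varies, $u_\lambda$ and $\nabla u_\lambda$ are $O(\lambda e^{-\alpha'\lambda})$. Together with \eqref{eq:upper} this gives, for large $\lambda$,
\begin{equation}\label{eq:patch}
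\|(-\Delta+V_\lambda-\lambda^2)\phi_\lambda\|+\|\phi_\lambda\|_{S_\delta}
\leq C\lambda^{d+1}e^{-\alpha'\lambda}\leq\tfrac12e^{-\alpha(\lambda+1)}.
\end{equation}

Starting from a large $E_0$, define
\[
\lambda_k=\sqrt{E_k},\qquad E_{k+1}=E_k+\tfrac12e^{-\alpha(\lambda_k+1)},\qquad k\geq0 .
\]
Then $E_k\to\infty$, since otherwise the increments would be bounded below. Choose $z_k\in\ZZ^d$ such that the balls $B(z_k,4R_{\lambda_k})$ are disjoint and contained in $(0,\infty)^d$. Set
\[
V(x)=\sum_{k\geq0}\zeta\Bigl(\frac{x-z_k}{2R_{\lambda_k}}\Bigr)V_{\lambda_k}(x-z_k).
\]
This potential is real, smooth and bounded by $M$.

For $E\in[E_k,E_{k+1})$ let $f_E=\phi_{\lambda_k}(\cdot-z_k)$. On the support of $f_E$ we have $V=V_{\lambda_k}(\cdot-z_k)$, and $S_\delta$ is invariant under the shift by $z_k$. By \eqref{eq:patch},
\[
\|(H-E)f_E\|+\|f_E\|_{S_\delta}\leq\tfrac12e^{-\alpha(\lambda_k+1)}+(E-E_k)\leq e^{-\alpha(\lambda_k+1)}\leq e^{-\alpha\sqrt E}.
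\]
This is \eqref{eq:quasimode}. \qed

\end{document}
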